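\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}

\begin{document}
\title{A short proof of the time slice axiom in perturbative quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to the time slice axiom, all observables of a quantum field theory are generated by those localized arbitrarily close to a given Cauchy surface. Chilian and Fredenhagen established it for perturbatively interacting scalar fields on globally hyperbolic spacetimes. We give a shorter proof. It shows that the algebra of a bounded region is contained in the algebra of a bounded part of the time slice, and that this part can be chosen independently of the interaction. Only compactly supported interactions then have to be treated, and for these a single conjugation reduces the claim to the free field. No morphism between the global algebras is constructed, and propagation of singularities is not used.
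\end{abstract}

\section{Introduction}
A solution of a hyperbolic field equation is fixed by its data on a Cauchy surface. Interacting quantum fields are in general too singular to be restricted to such a surface, so one asks instead that the fields in any neighbourhood of it generate the whole algebra of observables. This is the time slice axiom, which goes back to Haag and Schroer \cite{HS}. For the free field it follows from the field equation \cite{Dimock,FNW}.

For interacting scalar fields in renormalized perturbation theory the axiom is a theorem of Chilian and Fredenhagen \cite{CF}. Their proof has two steps. The first treats the algebra of Wick polynomials, by propagation of singularities for the advanced propagator. The second uses only the causal factorization of the S-matrix. The interaction is compensated near the Cauchy surface, and what remains of it in the past defines an endomorphism of the free algebra. This endomorphism is in general only locally inner. It has to be assembled from a family of cutoffs, and its surjectivity is shown by constructing an inverse in an auxiliary time slice.

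Later accounts are found in \cite[Sect.~5]{FR} and \cite[Sect.~3]{BDFR}. In the latter, Brunetti, D\"utsch, Fredenhagen and Rejzner recast the second step for C*-algebras given by generators and relations. Each splitting of the interaction into a past compact and a future compact part yields an isomorphism of the interacting onto the free algebra, and the isomorphisms belonging to two splittings are compared. They also derive the axiom from a further postulate, the unitary Master Ward Identity, which we do not assume. The first step was adapted to the locally covariant setting by Ferguson \cite{Ferguson}, who takes the wave front set estimate from \cite{CF}. Hawkins, Rejzner and Visser \cite{HRV} extended it to a class of nonpolynomial functionals.

We simplify both steps. In section \ref{sect:free} we observe that, as far as the interacting theory is concerned, the first step is needed only for the linear field with smooth test functions. The local algebras are sequentially closed by definition, and the Wick polynomials are limits of polynomials in the field. The separate theorem of \cite{CF} on Wick polynomials, which involves no closure, is then deduced from the Hadamard condition.

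In section \ref{sect:int} we choose the localization region \emph{before} the interaction. Given a relatively compact region $\OO$ and a neighbourhood $N$ of a Cauchy surface, we find a region $\OO'$, relatively compact in $N$, such that the interacting algebras satisfy
\[
\fA_b(\OO)\subset\fA_b(\OO')\qquad\text{for every compactly supported interaction } b .
\]
For such interactions all S-matrices exist, and the proof is the chain of inclusions \eqref{chain}. Since $\OO'$ does not depend on $b$, the result holds at once for interactions with noncompact support. Thus there is no global morphism to define, extend or invert, and no auxiliary slice in the past. Like the proof in \cite{CF}, the argument also applies outside perturbation theory.

The tools are not new. Switching off the interaction inside the slice and passing from retarded to advanced fields are ideas of \cite{CF}, and our splitting of the interaction is that of \cite{BDFR}. That free and interacting local algebras contain one another after an enlargement of the region is stated in \cite{FL,FR}. The density of the field algebra in the algebra of Wick polynomials is known from \cite{HW1} and is recalled in \cite{CF}. Our contribution is the uniform statement and the shorter route through these facts which it permits.

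Notations and conventions: $M$ is a globally hyperbolic spacetime, $J_\pm$ and $I_\pm$ are the causal and chronological future and past, and $\overline V_\pm\subset T^*M$ are the closed light cones, zero section included. Regions are open sets, and $\OO\Subset N$ means that $\OO$ is a region whose closure is a compact subset of $N$. For a compact set $C$ and a Cauchy surface $\Sigma$, the sets $J_\pm(C)$ and $J_\pm(\Sigma)=M\setminus I_\mp(\Sigma)$ are closed, and $J_\pm(C)\cap J_\mp(\Sigma)$ is compact \cite[App.~A.5]{BGP}.

A \emph{time slice} is any open neighbourhood $N$ of a Cauchy surface. Our claims become stronger when $N$ is made smaller. We may therefore assume (see the appendix) that $N$ is causally convex and contains Cauchy surfaces $\Sigma_0,\Sigma_1,\Sigma_2$ with $\Sigma_{j+1}\subset I_+(\Sigma_j)$. With $N$ we associate a real smooth function $\chi$ which is $1$ on $J_-(\Sigma_0)$ and $0$ on $J_+(\Sigma_1)$, so that
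\begin{equation}\label{chi}
\supp\chi\subset J_-(\Sigma_1)\ ,\qquad \supp(1-\chi)\subset J_+(\Sigma_0)\ .
\end{equation}

\section{The time slice axiom for the free field and its Wick polynomials}\label{sect:free}
We first recall the algebras of the free theory \cite{BFK,DF,HW1}. Let $K$ be the Klein-Gordon operator, with any mass and curvature coupling, and let $\Delta=\Delta^{av}-\Delta^{ret}$ be its commutator function. The free field $\varphi(f)$ is linear in $f\in\D(M)$ and obeys
\[
\varphi(f)^*=\varphi(\bar f)\ ,\qquad \varphi(Kf)=0\ ,\qquad[\varphi(f),\varphi(h)]=i\Delta(f,h)\ .
\]
The $\varphi(f)$ with $f\in\D(\OO)$ generate a unital algebra $\A(\OO)$. We work in the GNS representation of a quasifree Hadamard state $\omega$, with cyclic vector $\Omega$ and two-point function $\omega_2$. Write $\WF'$ for the wave front set of a kernel with the sign of the second covector reversed. The Hadamard condition \cite{Radzikowski} includes the property
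\begin{equation}\label{hadamard}
\WF'(\omega_2)\subset(\overline V_+\setminus0)\times(\overline V_+\setminus0)\ .
\end{equation}

Let $\T^n(\OO)$ consist of the distributions with compact support in $\OO^n$ whose wave front set avoids $\overline V_+^{\,n}\cup\overline V_-^{\,n}$. The algebra $\W(\OO)$ of Wick polynomials is spanned by $1$ and the normally ordered products
\[
\phi^{\otimes n}(f)=\int :\!\varphi(x_1)\cdots\varphi(x_n)\!:\,f(x_1,\dots,x_n)\,dx_1\cdots dx_n\ ,\qquad f\in\T^n(\OO)\ .
\]
(Only the symmetric part of $f$ contributes.) A sequence converges in $\T^n(\OO)$ if its supports stay in a compact subset of $\OO^n$ and it converges in H\"ormander's space $\D'_\Gamma$, for some closed cone $\Gamma$ avoiding $\overline V_+^{\,n}\cup\overline V_-^{\,n}$. This induces a notion of convergence in $\W(M)$ for which the algebraic operations are sequentially continuous \cite{HW1}.

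Every element of $\T^n(\OO)$ is the limit of a sequence of test functions \cite[Thm.~8.2.3]{Hoermander}, and every test function is the limit of a sequence of finite sums of products $f_1\otimes\dots\otimes f_n$, $f_j\in\D(\OO)$. For such a product, $\phi^{\otimes n}$ is by definition a polynomial in the fields $\varphi(f_j)$ and the numbers $\omega(\varphi(f_j)\varphi(f_k))$. Hence
\begin{equation}\label{dense}
\text{a sequentially closed set which contains $\A(\OO)$ contains $\W(\OO)$.}
\end{equation}

The field equation enters only through the following classical fact \cite{Dimock,FNW}.

\begin{prop}\label{prop:free}
Let $N$ be a time slice, $\OO\Subset M$ and $P=K\chi\Delta$. There is a compact set $C\subset N$ such that $\supp Pf\subset C$ and $\varphi(Pf)=\varphi(f)$ for all $f\in\D(\OO)$. In particular, $\A(\OO)\subset\A(\OO')$ whenever $C\subset\OO'\Subset N$.
\end{prop}

\begin{proof}
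Since $K\Delta f=0$, the function $Pf$ vanishes wherever $\chi$ is locally constant. So we may take $C=\big(J_+(\overline\OO)\cup J_-(\overline\OO)\big)\cap J_+(\Sigma_0)\cap J_-(\Sigma_1)$. Moreover,
\[
f-Pf=K\big(\chi\Delta^{ret}f+(1-\chi)\Delta^{av}f\big)\ ,
\]
and the function in brackets has compact support by \eqref{chi}.
\end{proof}

Section \ref{sect:int} uses only \eqref{dense} and Proposition \ref{prop:free}. We include the next theorem in order to recover the result of \cite{CF} on Wick polynomials as well. The operator $P^{\otimes n}$ in its proof also appears in \cite{Ferguson}.

\begin{thm}\label{thm:wick}
For $\OO$ and $\OO'$ as in Proposition \ref{prop:free}, $\W(\OO)\subset\W(\OO')$. Hence $\W(N)=\W(M)$ for every time slice $N$.
\end{thm}

\begin{proof}
We use the following case of \cite[Thm.~8.2.13]{Hoermander}. Let $L$ be an operator such that no point $(x,\xi;y,\eta)\in\WF'(L)$ has $\xi=0$ or $\eta=0$. Then $L$ extends to compactly supported distributions, $\WF(Lf)\subset\WF'(L)\circ\WF(f)$, and $Lf_j\to Lf$ weakly if $f_j\to f$ in some $\D'_\Gamma$ with supports in a fixed compact set.

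By \eqref{hadamard} and $i\Delta(x,y)=\omega_2(x,y)-\omega_2(y,x)$, the two covectors of a point of $\WF'(P)\subset\WF'(\Delta)$ are nonzero, causal and of the same time orientation. At a point of $\WF'(P^{\otimes n})$, each pair $(\xi_j,\eta_j)$ is therefore either of this kind or equal to $(0,0)$ \cite[Thm.~8.2.9]{Hoermander}. So the quoted theorem applies to $P^{\otimes n}$, and $\xi\in\overline V_\pm^{\,n}$ forces $\eta\in\overline V_\pm^{\,n}$. For $f\in\T^n(\OO)$ it follows that $\WF(P^{\otimes n}f)$ avoids $\overline V_+^{\,n}\cup\overline V_-^{\,n}$. It remains to see that
\[
\supp P^{\otimes n}f\subset C^n\ ,\qquad\phi^{\otimes n}(P^{\otimes n}f)=\phi^{\otimes n}(f)\ .
\]
For products of test functions both statements follow from Proposition \ref{prop:free}. The first clearly passes to weak limits. So does the second, because a Wick polynomial is determined by its matrix elements in $\A(M)\Omega$, and those of $:\!\varphi(x_1)\cdots\varphi(x_n)\!:$ are smooth functions by Wick's theorem and \eqref{hadamard}.
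\end{proof}

\section{The time slice axiom for interacting fields}\label{sect:int}
Let $V$ be a finite dimensional real space of interaction terms which contains $\varphi$. Let $\fA$ be a unital algebra with a notion of convergence for which multiplication by a fixed element, from either side, is sequentially continuous. Local S-matrices are invertible elements $S(f)\in\fA$, $f\in\D(M,V)$, with $S(0)=1$ and
\begin{equation}\label{causal}
S(f+c+h)=S(f+c)S(c)^{-1}S(c+h)\quad\text{if }\ \supp f\cap J_-(\supp h)=\emptyset\ .
\end{equation}
The condition on the supports is equivalent to their separation by a Cauchy surface (see the appendix). The fields with interaction $b\in\D(M,V)$ are described by the relative S-matrices
\[
S_b(f)=S(b)^{-1}S(b+f)\ .
\]
We let $\fA_b(\OO)$ be the smallest sequentially closed unital subalgebra containing $S_b(f)^{\pm1}$ for all $f\in\D(\OO,V)$. For unitary $S$ and a sequentially continuous involution, this is the $*$-algebra considered in \cite{CF}. Conjugation by an invertible element maps it onto the algebra generated in the same way by the conjugated generators.

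Besides \eqref{causal} we need the time slice axiom for the free net:
\begin{quote}
(F)\quad For every $\OO\Subset M$ and every time slice $N$ there is an $\OO'\Subset N$ with $\fA_0(\OO)\subset\fA_0(\OO')$.
\end{quote}
The argument in \cite[Sect.~3]{CF} also uses the free axiom for bounded regions, there with a prescribed position of $\OO'$.

In perturbation theory, $\fA$ is the $\CC[[\lambda]]$-algebra $\W(M)[[\lambda]]$ with coefficientwise convergence, and $S(f)=\sum_n(i\lambda)^n\,T(f^{\otimes n})/n!$. The renormalized time ordered products $T$ constructed in \cite{EG,BF,HW2} satisfy \eqref{causal}, include the smeared free field, and lie in $\W(\OO)$ when their arguments are supported in $\OO$. Here $S_b(f)=\sum_n(i\lambda)^n\,T_b(f^{\otimes n})/n!$ is a generating function, and as usual its coefficients $T_b(f^{\otimes n})$ are counted among the generators of $\fA_b(\OO)$.

Condition (F) holds in this setting. Indeed, with $\OO'$ from Proposition \ref{prop:free} we have $\A(\OO)\subset\A(\OO')\subset\fA_0(\OO')$. By \eqref{dense}, $\fA_0(\OO')$ contains $\W(\OO)$, hence $\W(\OO)[[\lambda]]$, hence all generators of $\fA_0(\OO)$.

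We now return to the general setting. Equation \eqref{causal} can be read in a retarded and in an advanced way:
\begin{align}
S(c+r)^{-1}S(c+r+f)&=S(c)^{-1}S(c+f)&&\text{if }\supp r\cap J_-(\supp f)=\emptyset\ ,\label{ret}\\
S(c+r+f)S(c+r)^{-1}&=S(c+f)S(c)^{-1}&&\text{if }\supp r\cap J_+(\supp f)=\emptyset\ .\label{adv}
\end{align}
These relations allow us to compare the algebras of different interactions.

\begin{prop}\label{prop:compare}
Let $a,b\in\D(M,V)$, $U=S(a)$ and $\OO\subset\OO'\Subset M$.
\begin{enumerate}
\item If $J_-(\overline\OO)\cap\supp(b-a)\subset\OO'$, then $\fA_b(\OO)\subset\fA_a(\OO')$.
\item If $J_+(\overline\OO)\cap\supp a\subset\OO'$, then $\fA_a(\OO)\subset U^{-1}\fA_0(\OO')U$.
\item If $J_+(\overline\OO)\cap\supp a=\emptyset$, then $\fA_a(\OO)=U^{-1}\fA_0(\OO)U$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Choose a real $\rho\in\D(\OO')$ equal to $1$ near the compact set $J_-(\overline\OO)\cap\supp(b-a)$, and put $c=\rho(b-a)$. The support of $b-a-c$ misses $J_-(\overline\OO)$. By \eqref{ret}, for all $f\in\D(\OO,V)$,
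\begin{equation}\label{id1}
S_b(f)=S_{a+c}(f)=S_a(c)^{-1}S_a(c+f)\ ,
\end{equation}
and both $c$ and $c+f$ are supported in $\OO'$.

(ii) In the same way choose $c\in\D(\OO',V)$ such that the support of $a-c$ misses $J_+(\overline\OO)$. By \eqref{adv}, for all $f\in\D(\OO,V)$,
\begin{equation}\label{id2}
US_a(f)U^{-1}=S(a+f)S(a)^{-1}=S(c+f)S(c)^{-1}\ .
\end{equation}

(iii) Here we may take $c=0$, and the right hand side of \eqref{id2} is $S(f)$.

In perturbation theory the coefficients are covered too. Since $c$ does not depend on $f$, both identities may be expanded in $f$. The coefficients of $S_a(c+f)$ are the series $\sum_k(i\lambda)^k\,T_a(f^{\otimes n}\otimes c^{\otimes k})/k!$, which lie in $\fA_a(\OO')$ by polarization. The same holds with $0$ in place of $a$.
\end{proof}

\begin{thm}\label{thm:main}
Assume \eqref{causal} and {\rm(F)}, as is the case in perturbation theory. For every $\OO\Subset M$ and every time slice $N$ there is an $\OO'\Subset N$ such that
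\[
\fA_b(\OO)\subset\fA_b(\OO')\qquad\text{for all }b\in\D(M,V)\ .
\]
\end{thm}

\begin{proof}
Choose successively
\begin{align*}
\OO_1&\Subset M&&\text{containing $\overline\OO$ and $J_-(\overline\OO)\cap J_+(\Sigma_0)$},\\
\OO_2&\Subset M&&\text{containing $\overline{\OO}_1$ and $J_+(\overline{\OO}_1)\cap J_-(\Sigma_1)$},\\
\OO_3&\Subset N\cap I_+(\Sigma_1)&&\text{with $\fA_0(\OO_2)\subset\fA_0(\OO_3)$},\\
\OO'&\Subset N&&\text{containing $J_-(\overline{\OO}_3)\cap J_+(\Sigma_0)$, and hence $\OO_3$}.
\end{align*}
The third choice is possible by (F), because $N\cap I_+(\Sigma_1)$ is a neighbourhood of $\Sigma_2$. The sets to be covered in the other three lines are compact, and the last of them lies in $N$ by causal convexity.

Now let $b$ be given, and put $a=\chi b$ and $U=S(a)$. By \eqref{chi}, $\supp a\subset J_-(\Sigma_1)$ and $\supp(b-a)\subset J_+(\Sigma_0)$. Proposition \ref{prop:compare} yields
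\begin{equation}\label{chain}
\begin{split}
\fA_b(\OO)\ \overset{\rm(i)}{\subset}\ \fA_a(\OO_1)\ &\overset{\rm(ii)}{\subset}\ U^{-1}\fA_0(\OO_2)U\\
&\subset\ U^{-1}\fA_0(\OO_3)U\ \overset{\rm(iii)}{=}\ \fA_a(\OO_3)\ \overset{\rm(i)}{\subset}\ \fA_b(\OO')\ ,
\end{split}
\end{equation}
where in the last step the roles of $a$ and $b$ are exchanged.
\end{proof}

Finally, let the interaction be a smooth function $g:M\to V$ whose support need not be compact. There are two customary definitions of its net $\fA_g$.

The first, used in \cite{CF}, requires $\supp g$ to be past compact, i.e.\ to have compact intersection with each $J_-(x)$. For $D\Subset M$, the set $J_-(\overline D)\cap\supp g$ is then compact, since finitely many sets $I_-(x)$ cover $\overline D$. One takes $b=\rho g$, where $\rho\in\D(M)$ is real and equal to $1$ near this set, and puts $S_g(f)=S_b(f)$ for $f\in\D(D,V)$. By \eqref{ret} the choices do not matter. The algebras $\fA_g(\OO)\subset\fA$ are generated as before.

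The second is the algebraic adiabatic limit \cite{BF}, which admits every $g$. Inside a causally convex region $D\Subset M$, the net is by definition $\fA_b$ for any test function $b$ which equals $g$ near $\overline D$; different choices give isomorphic nets. The algebra of an unbounded region is generated by those of its relatively compact subregions.

\begin{thm}\label{thm:slice}
Under the assumptions of Theorem \ref{thm:main}, and with either definition of $\fA_g$,
\[
\fA_g(N)=\fA_g(M)
\]
for every time slice $N$. With the first definition this algebra equals $\fA_0(M)$.
\end{thm}

\begin{proof}
Given $\OO\Subset M$, take $\OO'\Subset N$ from Theorem \ref{thm:main} and a causally convex $D\Subset M$ containing $\OO\cup\OO'$. Inside $D$ the net $\fA_g$ is $\fA_b$ for some test function $b$. Hence $\fA_g(\OO)\subset\fA_g(\OO')\subset\fA_g(N)$, and the algebras $\fA_g(\OO)$ generate $\fA_g(M)$.

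With the first definition, $\fA_g(M)\subset\fA_0(M)$ by construction. Conversely, let $D\Subset M$ contain $\OO$ and $J_-(\overline\OO)\cap\supp g$, and let $b=\rho g$ belong to $D$ as above. Proposition \ref{prop:compare}(i), applied to the interactions $0$ and $b$, gives $\fA_0(\OO)\subset\fA_b(D)=\fA_g(D)$.
\end{proof}

\section{Appendix}
For completeness we prove the two familiar facts on Cauchy surfaces which were quoted in the introduction and after \eqref{causal}. We use Geroch's theorem \cite{Geroch}: a globally hyperbolic spacetime carries a continuous time function which increases strictly from $-\infty$ to $+\infty$ along every inextendible future directed causal curve.

\begin{prop}
Let $A_\pm$ be closed sets with $A_+\cap J_-(A_-)=\emptyset$, and suppose that $A_\pm\subset J_\pm(\Sigma_\pm)$ for some Cauchy surfaces $\Sigma_\pm$. Then $G=M\setminus\big(J_+(A_+)\cup J_-(A_-)\big)$ is open and causally convex. It contains Cauchy surfaces $\Sigma_s$ of $M$, $s\in\RR$, with $A_\pm\subset I_\pm(\Sigma_s)$ and $\Sigma_{s'}\subset I_+(\Sigma_s)$ for $s<s'$.
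\end{prop}

\begin{proof}
For compact $C$ we have $J_\pm(A_\pm)\cap C=J_\pm\big(A_\pm\cap J_\mp(C)\big)\cap C$, and $A_\pm\cap J_\mp(C)$ is compact. So the two disjoint sets $J_\pm(A_\pm)$ are closed. Their complement $G$ is open and evidently causally convex, hence globally hyperbolic.

An inextendible timelike curve enters both $I_-(\Sigma_+)$ and $I_+(\Sigma_-)$, so it is contained in neither of the two sets. Being connected, it meets $G$. By convexity it does so in a single segment, which is inextendible in $G$. The level sets $\Sigma_s$ of a Geroch function of $G$ are therefore Cauchy surfaces of $M$, ordered as claimed. Since $\Sigma_s$ misses $J_\pm(A_\pm)$, the set $A_\pm$ misses $J_\mp(\Sigma_s)$.
\end{proof}

If $N$ is an open neighbourhood of a Cauchy surface $\Sigma$, take $A_\pm=J_\pm(\Sigma)\setminus N\subset I_\pm(\Sigma)$. Then $G\subset N$ is a time slice of the form assumed in the introduction. For test functions $f$ and $h$ as in \eqref{causal}, take $A_+=\supp f$ and $A_-=\supp h$; these compact sets lie between two level sets of a Geroch function of $M$. Then $\supp f$ is in the future and $\supp h$ in the past of each $\Sigma_s$.

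\end{document}
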